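\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\RR{\mathbb{R}}
\def\Re{\mathrm{Re}\,}
\def\vol{\mathrm{vol}}

\begin{document}

\title{Unboundedness of regularized Riesz energies\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The M\"obius energy of knots is bounded below, and minimizing it gives preferred shapes for prime knots. We show that its higher dimensional analogues defined by regularized Riesz integrals cannot be used in this way. The energies of O'Hara and Solanes are unbounded above and below on every isotopy class of closed submanifolds of dimension at least three, and of domains of dimension at least four. In no dimension $m\ge2$ can a smooth local term make the energy both scale invariant and bounded below. The surface energies of Auckly and Sadun are unbounded below and have no local minimizers, whatever multiple of the Willmore energy is added. We also prove a conjecture of O'Hara and Solanes on even dimensional submanifolds.
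\end{abstract}

\section{Introduction}
Let $M$ be a smooth closed submanifold of dimension $m$ in $\RR^n$, with $n>m$. The integral
\begin{equation}\label{riesz}
B_M(z)=\int_{M\times M}|x-y|^z\,dxdy
\end{equation}
converges for $\Re z>-m$ and continues to a meromorphic function of $z$. The constant term of its Laurent expansion at $z$ is the {\em regularized Riesz energy} $E_M(z)$, and we write $R_M(z)$ for the residue. O'Hara and Solanes \cite{OS2} identified $E_M(z)$ with Hadamard's finite part of \eqref{riesz}, and proved that $E_M(-2m)$ is M\"obius invariant when $m$ is odd. We ask whether such energies can be minimized in an isotopy class, and show that for $m\ge2$ the answer is no.

\medskip
We first recall where the question comes from. For a knot $K$, the quantity $E_K(-2)$ is the M\"obius energy, which O'Hara \cite{O1} introduced in order to single out a best shape in each knot type; its description through \eqref{riesz} is due to Brylinski \cite{B}. Freedman, He and Wang \cite{FHW} proved that round circles minimize it, and that every prime knot type contains a minimizer. One would like the same theory for knotted submanifolds.

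For surfaces in $\RR^3$ the finite part $E_M(-4)$ is not scale invariant. Auckly and Sadun \cite{AS} restored M\"obius invariance with a logarithmic term. Up to the normalization of the parameter $s\in\RR$ and a multiple of the Euler characteristic, their energies are
\begin{equation}\label{AS}
\mathcal E_s(M)=E_M(-4)+\frac{\pi}{16}\int_M\Delta\log\Delta\,dx+s\int_M\Delta\,dx,\qquad \Delta=(\kappa_1-\kappa_2)^2,
\end{equation}
where $\kappa_1,\kappa_2$ are the principal curvatures. They showed that $\mathcal E_s$ is not bounded below for very negative $s$. For large positive $s$ they reported evidence that it is bounded below, and left the proof open.

In general dimension the continuation of \eqref{riesz} was studied by Fuller and Vemuri \cite{FV}. In \cite{OS2} the energy $E_M(-2m)$, $m$ odd, is proposed as the analogue of the M\"obius energy. It is also conjectured there that for each even $m$ some $M$ has $R_M(-2m)\neq0$, so that $E_M(-2m)$ is not scale invariant; this is proved for $m=2$. O'Hara later studied the residue for $m=4$ in \cite{O3}, and proved in \cite{O2} that $E_M(z)$ repels self-intersections when $z\le-2m$.

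\medskip
Our main results concern the whole range $z\le-2m$. For $m\ge3$, the energy $E_M(z)$ is unbounded above and below on every isotopy class, even if $M$ is changed only inside a small ball and its volume is kept almost fixed (Theorem \ref{main}). The conjecture of \cite{OS2} holds, in every isotopy class (Theorem \ref{residue}). For $m\ge2$, no smooth local term can be added to $E_M(-2m)$ so as to make it both scale invariant and bounded below (Theorem \ref{nogo}). The logarithmic term in \eqref{AS} does not help either: for every $s$, the energy $\mathcal E_s$ is unbounded below and has no local minimizer (Theorem \ref{surfaces}). This settles the question of Auckly and Sadun in the negative.

The local picture depends on $m$ modulo $4$. If $m\equiv1$, round spheres are strict local minimizers of $E_M(-2m)$ up to M\"obius transformations. If $m\equiv3$, they are strict local maximizers, and there is no local minimizer at all (Theorem \ref{local}).

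In the last section we prove the corresponding unboundedness for the energies of compact domains in $\RR^n$, $n\ge4$. Thus, of the M\"obius invariant energies in \cite{OS2}, only those of knots and of planar domains can be bounded below. For planar domains see \cite{OS1}.

\medskip
The proofs rest on one computation: the regularized potential of the cylinder $S^2\times\RR^{m-2}$ is negative, and is exactly opposite to that of two parallel planes. The idea of testing conformally invariant energies on products of spheres is not new. Graham and Reichert \cite{GR} used it to show that a four dimensional Willmore energy is unbounded, and unboundedness of the universal term of entanglement entropy in five spacetime dimensions has been argued in the physics literature \cite{A}. Here the cylinders are built into an arbitrary isotopy class, which requires control of the nonlocal errors.

Our results do not affect the energies of Kusner and Sullivan \cite{KS}, whose integrands involve tangent planes and are nonnegative. We do not decide whether a non-smooth local term can make $E_M(-2m)$ bounded below when $m\ge3$.

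\section{Localization of the beta function}
All manifolds are smooth, and $B_r$ is the open ball of radius $r$ about the origin. To treat domains at the same time, we let $\beta_M$ denote either $B_M$ or, when $M$ is a hypersurface with unit normal $\nu$,
\[
B^\nu_M(z)=\int_{M\times M}|x-y|^z\langle\nu_x,\nu_y\rangle\,dxdy .
\]
In the first case we put $\rho=1$ and let $\mu_M$ be the volume measure. In the second we put $\rho(x,y)=\langle\nu_x,\nu_y\rangle$ and let $\mu_M$ be $\nu$ times the volume measure; vector measures are multiplied using the inner product.

\subsection{Near and far parts}
Take $d>0$ and a smooth function $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ near $0$ and is supported in $[0,d)$. Put
\[
N_M(x,z)=\int_M\chi(|x-y|)\,|x-y|^z\rho(x,y)\,dy,
\]
\[
I_z(\mu,\mu')=\iint\bigl(1-\chi(|x-y|)\bigr)|x-y|^z\,d\mu(x)\,d\mu'(y).
\]
Then $\beta_M(z)=\int_MN_M(x,z)\,dx+I_z(\mu_M,\mu_M)$, and the last term is entire. The following is a variant of the argument in \cite{FV,OS2}.

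\begin{lemma}\label{near}
Let $\phi$ be an embedding of the closed unit ball of $\RR^m$ in $M$ with $\phi(0)=x$. Suppose that every point of $M$ at distance at most $d$ from $x$ is the image of an interior point. Then $N_M(x,z)$ is meromorphic in $z$, with at most simple poles at $z=-m-2j$, $j=0,1,\dots$. For $z$ in a compact set avoiding these points there is $K$ such that $N_M(x,z)$ depends smoothly on $\phi\in C^K$, uniformly in $z$. It is bounded in terms of $\chi$, $\|\phi\|_{C^K}$ and the bi-Lipschitz constant of $\phi$.
\end{lemma}
\begin{proof}
For $r\in[-1,1]$ and $\theta\in S^{m-1}$ we have $|\phi(r\theta)-x|=|r|\,a(r,\theta)$, where $a=|\int_0^1D\phi(tr\theta)\theta\,dt|$ is smooth and positive. With $J$ the Jacobian of $\phi$,
\[
N_M(x,z)=\int_0^1r^{z+m-1}\Phi(r,z)\,dr,\qquad
\Phi(r,z)=\int_{S^{m-1}}\chi(|r|a)\,a^z\rho(x,\phi(r\theta))J(r\theta)\,d\theta .
\]
The function $\Phi$ is smooth in $r$ and entire in $z$. It is even in $r$, as one sees by replacing $\theta$ with $-\theta$. Subtracting a Taylor polynomial of $\Phi$ at $r=0$ gives the continuation and the poles. The resulting expression is a bounded linear functional of $\Phi(\cdot,z)\in C^{K-1}$, which in turn depends smoothly on $\phi\in C^K$.
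\end{proof}

In particular, $\beta_M(z)$ depends smoothly on the embedding of $M$. We shall often estimate a function of $z$ on a small circle around a point $z_0$. By Cauchy's formula, its residue and constant term at $z_0$ then obey the same estimate.

\subsection{Bumps}
Let $h$ be the last coordinate of $\RR^{m+1}\subset\RR^n$, let $e$ be the corresponding unit vector, and put $\Pi=\{h=0\}\subset\RR^{m+1}$. A {\em bump} of size $L$ is a hypersurface $\Sigma\subset\RR^{m+1}$ obtained from $\Pi$ by an isotopy supported in $B_L$. We orient and co-orient it so that it agrees with $\Pi$ at infinity, where $\nu=e$. The measure $\tau=\mu_\Sigma-\mu_\Pi$ is finite and compactly supported. For $\Re z<-m$ define
\begin{equation}\label{relative}
b_\Sigma(z)=\int_{\Sigma\cap B}N_\Sigma(x,z)\,dx-\int_{\Pi\cap B}N_\Pi(x,z)\,dx+2I_z(\tau,\mu_\Pi)+I_z(\tau,\tau),
\end{equation}
where $B$ is any sufficiently large ball. Formally this is $\beta_\Sigma-\beta_\Pi$. It does not depend on $\chi$, because changing $\chi$ moves a smooth kernel of bounded range from the near terms to the far terms. Hence
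\begin{equation}\label{scaling}
b_{c\Sigma}(z)=|c|^{2m+z}b_\Sigma(z),\qquad c\in\RR\setminus\{0\}.
\end{equation}

Any $M$ can be made flat near a given point, by an isotopy supported in a given ball around that point and with an arbitrarily small change of volume. After a rigid motion we then have $M\cap B_r=\Pi\cap B_r$ for some $r>0$. If $\Sigma$ has size $L$ and $\e L<r/2$, let $M[\e\Sigma]$ be obtained from $M$ by replacing $\Pi\cap B_r$ with $\e\Sigma\cap B_r$. It is isotopic to $M$.

\begin{lemma}\label{insert}
For $\Re z<-m$ we have
\[
\beta_{M[\e\Sigma]}(z)=\beta_M(z)+\e^{2m+z}b_\Sigma(z)+H(z),
\]
where $H$ is holomorphic and $|H(z)|\le C\e^m\|\tau\|$. Here $\|\tau\|$ is the total variation, and $C$ depends only on $M$, $r$ and, locally uniformly, on $z$.
\end{lemma}
\begin{proof}
Choose $d<r/4$. The near part of $\beta_{M[\e\Sigma]}-\beta_M$ is then that of $b_{\e\Sigma}$. With $\tau_\e=\mu_{\e\Sigma}-\mu_\Pi$, the far part is
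\[
2I_z(\tau_\e,\mu_M)+I_z(\tau_\e,\tau_\e)=\bigl[2I_z(\tau_\e,\mu_\Pi)+I_z(\tau_\e,\tau_\e)\bigr]+2I_z(\tau_\e,\mu_M-\mu_\Pi).
\]
The bracket is the far part of $b_{\e\Sigma}$, and we call the last term $H$. The measure $\tau_\e$ is supported in $B_{r/2}$ and has total variation $\e^m\|\tau\|$, while $\mu_M-\mu_\Pi$ vanishes on $B_r$. The bound on $H$ follows, and \eqref{scaling} completes the proof.
\end{proof}

\section{Cylinders and fins}
In this section $0\le k\le m-1$, and we write $z=-m-\sigma$. Points of $\RR^{m+1}$ are written $(v,w)\in\RR^{k+1}\times\RR^{m-k}$, so that $h$ is the last coordinate of $w$.

\subsection{The potential of a cylinder}
Let $Z_k=\{|v|=1\}=S^k\times\RR^{m-k}$. For $x\in Z_k$ and $\Re\sigma>0$, its regularized potential is
\[
N_{Z_k}(x,z)+\int_{Z_k}\bigl(1-\chi(|x-y|)\bigr)|x-y|^z\rho(x,y)\,dy .
\]
This depends neither on $x$ nor on $\chi$. We denote it by $C_k(z)$ if $\rho=1$, and by $C_k^\nu(z)$ if $\rho=\langle\nu_x,\nu_y\rangle$.

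\begin{lemma}\label{cylinder}
We have
\begin{equation}\label{Ck}
C_k(z)=\frac{2^{-\sigma}\pi^{m/2}}{\Gamma(\frac{\sigma+m}2)}\cdot\frac{\Gamma(\frac{\sigma+k}2)\,\Gamma(-\frac\sigma2)}{\Gamma(\frac{k-\sigma}2)},
\qquad C^\nu_k(z)=\frac{k+\sigma}{k-\sigma}\,C_k(z).
\end{equation}
In particular $C_0$ is holomorphic for $\Re\sigma>0$ and positive for real $\sigma>0$, and $C_2=-C_0$ if $m\ge3$.
\end{lemma}
\begin{proof}
Let $k\ge1$. In the strip $-m<\Re z<k-m$ the potential is an absolutely convergent integral. Integrating first over $\RR^{m-k}$, we get
\[
C_k(z)=\pi^{(m-k)/2}\,\frac{\Gamma(\frac{\sigma+k}2)}{\Gamma(\frac{\sigma+m}2)}\,V_k(-\sigma-k),
\]
where
\begin{equation}\label{Vk}
V_k(\zeta)=\int_{S^k}|\theta-\theta_0|^\zeta\,d\theta=2^{\zeta+k}\pi^{k/2}\,\frac{\Gamma(\frac{\zeta+k}2)}{\Gamma(\frac\zeta2+k)} .
\end{equation}
The first formula follows by analytic continuation. Since $\langle\nu_x,\nu_y\rangle=1-|\theta-\theta_0|^2/2$, the weighted potential is obtained by replacing $V_k(\zeta)$ with
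\[
V_k(\zeta)-\tfrac12V_k(\zeta+2)=\frac{-\zeta}{\zeta+2k}\,V_k(\zeta),
\]
which gives the second formula.

For $k=0$ the cylinder consists of two planes at distance $2$, with opposite normals. The plane through $x$ contributes $0$, by homogeneity. The other contributes $\pm2^{-\sigma}\pi^{m/2}\Gamma(\frac\sigma2)/\Gamma(\frac{\sigma+m}2)$, with the minus sign in the weighted case. This agrees with \eqref{Ck}. Finally, $C_2=-C_0$ follows from $\Gamma(1\pm\frac\sigma2)=\pm\frac\sigma2\Gamma(\pm\frac\sigma2)$.
\end{proof}

\subsection{Fins}
We now construct bumps which consist mostly of a large piece of $Z_k$. Fix a smooth even convex function $\vartheta$ with $\vartheta(t)=|t|$ for $|t|\ge1/4$, and define a smooth maximum and minimum by
\[
a\vee b=\tfrac12\bigl(a+b+\vartheta(a-b)\bigr),\qquad a\wedge b=\tfrac12\bigl(a+b-\vartheta(a-b)\bigr).
\]
They satisfy $0\le a\vee b-\max(a,b)\le1/8$ and $0\le\min(a,b)-a\wedge b\le1/8$, and they equal the true maximum and minimum when $|a-b|\ge1/4$. Their partial derivatives are nonnegative and add up to $1$. For $R\ge4$ put
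\[
G=(|v|^2-1)\vee(|w|-R),\qquad F=G\wedge h,\qquad \Sigma_{k,R}=\{F=0\}.
\]
The function $F$ is smooth, since $G=|v|^2-1$ near $w=0$. We call $\Sigma_{k,R}$ a {\em fin}.

\begin{lemma}\label{fin}
\begin{enumerate}
\item[(i)] $\Sigma_{k,R}$ is a bump of size $2R$.
\item[(ii)] In a ball of fixed radius about each of its points, $\Sigma_{k,R}$ is a graph with all derivatives bounded independently of $R$.
\item[(iii)] In the region $\{h\ge1,\ |w|\le R-1\}$ it coincides with $Z_k$; call this part $T$. The sets $\Sigma_{k,R}\setminus(T\cup\Pi)$ and $\Pi\setminus\Sigma_{k,R}$ are covered by $O(R^{m-k-1})$ unit balls.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\Sigma_{k,R}$ we have $0\le\min(G,h)\le1/8$, and
\[
\nabla F=\lambda_1\,2v+\lambda_2\,\frac w{|w|}+\lambda_3\,e,\qquad\lambda_i\ge0,\quad\lambda_1+\lambda_2+\lambda_3=1 .
\]
If $G\ge h+1/4$, then $F=h$ and the point lies on $\Pi$. Otherwise $0\le G\le3/8$, so the point lies in
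\[
Q=\{|v|^2\le11/8,\ |w|\le R+3/8\}.
\]
The set $\Pi\setminus\Sigma_{k,R}$ lies in $Q$ too. If $\lambda_1>0$, then $|v|^2-1\ge G-3/8\ge-3/8$, so $|2v|>1$. In the same way $|w|\ge R-3/8$ if $\lambda_2>0$. Because $h\ge0$, the three vectors $2v$, $w/|w|$, $e$ have nonnegative inner products. Thus $|\nabla F|\ge1/\sqrt3$ on $\Sigma_{k,R}$. All derivatives of $F$ are bounded, uniformly in $R$, in a neighborhood of $\Sigma_{k,R}$ of fixed width. The implicit function theorem gives (ii).

If $h\ge1$ and $|w|\le R-1$, then $F=0$ if and only if $|v|=1$. So the two sets in (iii) lie in $Q\cap(\{0\le h\le1\}\cup\{|w|\ge R-1\})$, which proves (iii).

For (i), consider the rays starting at $-e$. At $x\in\Sigma_{k,R}$,
\[
\langle x+e,\nabla F\rangle=2\lambda_1|v|^2+\lambda_2\frac{|w|^2+h}{|w|}+\lambda_3(h+1)>0 .
\]
Along a ray on which $h$ increases, $F$ is negative at first and positive in the end. Hence such a ray meets $\Sigma_{k,R}$ exactly once, and transversally. The other rays miss $\Sigma_{k,R}\subset\{h\ge0\}$. Moving points along the rays deforms $\Pi$ into $\Sigma_{k,R}$, and nothing moves outside $B_{2R}$.
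\end{proof}

\begin{proposition}\label{asymptotic}
There is $a_k>0$ such that, as $R\to\infty$,
\[
b_{\Sigma_{k,R}}(z)=a_kR^{m-k}C_k(z)+O(R^{m-k-1}),
\]
uniformly for $z$ in a compact subset of $\{\Re\sigma>1\}$ which avoids the points $-m-2j$. In the weighted case the same holds with $C_k^\nu$.
\end{proposition}
\begin{proof}
Write $\Sigma=\Sigma_{k,R}$ and $\omega=R^{m-k-1}$. We have $\vol(T)=a_kR^{m-k}+O(\omega)$, where $a_k$ is half the product of the volumes of $S^k$ and of the unit ball of $\RR^{m-k}$. By Lemma \ref{fin} (ii), we can choose $d$ and $\chi$ independently of $R$, and then $N_\Sigma$ is uniformly bounded by Lemma \ref{near}. Outside $O(\omega)$ balls of bounded radius, $N_\Sigma$ equals $N_{Z_k}$ on $T$ and $N_\Pi$ on $\Pi$. So the near part of \eqref{relative} is $\vol(T)N_{Z_k}+O(\omega)$.

For the far part, write $\tau=\mu_T+\eta$, where $\|\eta\|=O(\omega)$ by Lemma \ref{fin}. Each of the measures $\mu_\Pi$, $\mu_{Z_k}$, $\mu_T$, $\eta$ has variation at most $Ct^m$ on any ball of radius $t$. Its far potential is therefore bounded, and the part of that potential coming from points at distance at least $t$ is at most $C(1+t)^{-\Re\sigma}$. The first fact shows that all terms containing $\eta$ are $O(\omega)$. The second, together with $\Re\sigma>1$, gives
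\[
|I_z(\mu_T,\mu_\Pi)|+|I_z(\mu_T,\mu_{Z_k}-\mu_T)|
\le C\int_T\bigl(h^{-\Re\sigma}+(R-|w|)^{-\Re\sigma}\bigr)dx=O(\omega).
\]
Thus the far part is $I_z(\mu_T,\mu_{Z_k})+O(\omega)$. Adding the two parts gives $\vol(T)$ times the potential of $Z_k$, up to $O(\omega)$.
\end{proof}

\section{Energies of closed submanifolds}
In this section $\rho=1$.

\subsection{Unboundedness}
\begin{theorem}\label{main}
Let $M\subset\RR^n$ be a closed submanifold of dimension $m\ge3$, let $U$ be an open ball meeting $M$, and let $z_0\le-2m$ be real. Then $E_{M'}(z_0)$ takes every real value as $M'$ ranges over the images of $M$ under isotopies supported in $U$. It remains unbounded above and below if $\vol(M')$ is required to lie in a given neighborhood of $\vol(M)$.
\end{theorem}
\begin{proof}
We may assume that $M$ is flat in a ball $B_r\subset U$. For $k\in\{0,2\}$ and large $R$, put $\e=R^{-2}$ and $M_R=M[\e\Sigma_{k,R}]$. Since $\e^m\|\tau\|=O(R^{-m})$, the volume of $M_R$ tends to that of $M$.

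By Lemma \ref{cylinder}, $C_k$ is holomorphic at $z_0$. So Proposition \ref{asymptotic} shows that the residue of $b_{\Sigma_{k,R}}$ at $z_0$ is $O(R^{m-k-1})$, and that its constant term is $a_kR^{m-k}C_k(z_0)+O(R^{m-k-1})$. Taking constant terms in Lemma \ref{insert}, we find
\begin{equation}\label{growth}
E_{M_R}(z_0)=E_M(z_0)+\e^{2m+z_0}R^{m-k}\left(a_kC_k(z_0)+O\Bigl(\frac{\log R}R\Bigr)\right)+O(R^{-m}).
\end{equation}
Here $\e^{2m+z_0}\ge1$ and $m-k\ge1$. Hence the energy tends to $+\infty$ for $k=0$, and to $-\infty$ for $k=2$. It is continuous along isotopies, so it takes all intermediate values.
\end{proof}

The odd values of $k$ give the conjecture of \cite{OS2}.

\begin{theorem}\label{residue}
Let $m\ge2$ be even. Every isotopy class of closed $m$-dimensional submanifolds contains some $M$ with $R_M(-2m)\ne0$. If $m\ge4$, then $R_M(-2m)$ takes every real value on the class.
\end{theorem}
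\begin{proof}
By Lemma \ref{insert} and Proposition \ref{asymptotic}, inserting $\e\Sigma_{k,R}$ changes the residue at $-2m$ by
\[
a_kR^{m-k}\,\mathrm{Res}(C_k,-2m)+O(R^{m-k-1}).
\]
For odd $k$ the factor $\Gamma(-\sigma/2)$ in \eqref{Ck} has a pole at $\sigma=m$, and all the other factors are finite and nonzero. Taking $k=1$ proves the first claim. If $m\ge4$ we may also take $k=3$. The two residues have opposite signs, because $\Gamma(\frac{3-m}2)=\frac{1-m}2\,\Gamma(\frac{1-m}2)$.
\end{proof}

\subsection{Local corrections}
Near a point $x$, write $M$ as the graph of a map $f\colon T_xM\to(T_xM)^\perp$. By a {\em smooth local term} we mean an integral $\int_ML\,dx$, where
\[
L=L\bigl(T_xM,\,D^2f(0),\dots,D^Nf(0)\bigr)
\]
for some $N$ and some smooth function $L$ of these data. If $M$ is oriented, $L$ may depend on the orientation of $T_xM$. We assume no invariance under rotations.

\begin{theorem}\label{nogo}
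Let $m\ge2$, and let $\mathcal F(M)=E_M(-2m)+\int_ML\,dx$, where the integral is a smooth local term. Suppose that $\mathcal F$ is invariant under positive homotheties on some isotopy class. Then $m$ is odd, and $\mathcal F$ takes every real value on that class.
\end{theorem}
\begin{proof}
The map $x\mapsto cx$, with $c\ne0$, multiplies $D^jf(0)$ by $c^{1-j}$. Give $D^jf(0)$ the weight $j-1$, and let $L_i$ be the part of weight $i$ of the Taylor series of $L$ in the variables $D^jf(0)$. Since $B_{cM}(z)=c^{2m+z}B_M(z)$ for $c>0$, we have, as $c\to\infty$,
\[
\mathcal F(cM)=E_M(-2m)+R_M(-2m)\log c+\sum_{i=0}^mc^{m-i}\int_ML_i\,dx+O(1/c).
\]
The left hand side is constant. So $R_M(-2m)=0$ on the whole class, and $m$ is odd by Theorem \ref{residue}. Moreover $\mathcal F(M)=E_M(-2m)+\int_ML_m\,dx$.

The density $L_m$ vanishes on flat pieces, and its integral is scale invariant. By Lemma \ref{insert}, for every bump $\Sigma$,
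\begin{equation}\label{increment}
\lim_{\e\to0}\bigl(\mathcal F(M[\e\Sigma])-\mathcal F(M)\bigr)=b_\Sigma(-2m)+\int_\Sigma L_m\,dx .
\end{equation}
Now replace $\Sigma$ by the bump $-\Sigma$. Its oriented tangent plane at $-x$ is that of $\Sigma$ at $x$, because this holds at infinity. So $L_m$ is multiplied by $(-1)^m=-1$, while $b_\Sigma$ is unchanged by \eqref{scaling}.

For large $R$ we have $b_{\Sigma_{2,R}}(-2m)<0$. Hence the right hand side of \eqref{increment} is negative for at least one of $\pm\Sigma_{2,R}$. Each insertion leaves a flat piece in which the next one can be made. Repeating it, with $\e$ small enough at each step, we send $\mathcal F$ to $-\infty$. With $\Sigma_{0,R}$ we send it to $+\infty$, and continuity gives the remaining values.
\end{proof}

\subsection{Local extrema}
By a local minimizer we mean one in the $C^\infty$ topology. To rule these out, we concentrate a variation at a point. Suppose that $0\in M$ and $T_0M=\Pi$. Take $W\in C_c^\infty(\RR^n)$ with $u=W|_\Pi\not\equiv0$. Let $\Sigma_t$ be the graph of $tu$ over $\Pi$, and let $M_{\e,t}$ be the image of $M$ under $x\mapsto x+t\e W(x/\e)\,e$.

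\begin{lemma}\label{blowup}
As $\e\to0$, we have
\[
\e^{-2m-z}\bigl(B_{M_{\e,t}}(z)-B_M(z)\bigr)\longrightarrow b_{\Sigma_t}(z)
\]
in $C^2$ as functions of small $t$, uniformly for $z$ on a small circle around $-2m$. If $m$ is odd, then
\begin{equation}\label{flat}
b_{\Sigma_t}(-2m)=\gamma_m\,t^2\int_{\RR^m}|\xi|^{m+2}|\hat u(\xi)|^2d\xi+O(t^4),
\qquad\gamma_m=\frac{\pi^{m/2}\,\Gamma(-\frac m2-1)}{2^{m+1}(m-1)!},
\end{equation}
where $\hat u$ is the unitary Fourier transform. The sign of $\gamma_m$ is $(-1)^{(m-1)/2}$.
\end{lemma}
\begin{proof}
The left hand side is the difference of the beta functions of $\e^{-1}M_{\e,t}$ and $\e^{-1}M$. The first manifold is the image of the second under the fixed map $x\mapsto x+tW(x)e$, and $\e^{-1}M$ converges smoothly to $\Pi$ on compact sets. The near parts therefore converge, by Lemma \ref{near}. The far part is an integral over $\e^{-1}M\times\e^{-1}M$ whose integrand vanishes unless $x$ or $y$ lies in the support of $W$. This integrand and its $t$-derivatives are $O((1+|x-y|)^{\Re z})$. As $\e^{-1}M$ has volume at most $Cr^m$ in balls of radius $r$, the tails are uniformly small. This proves the convergence.

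The function $t\mapsto b_{\Sigma_t}$ is smooth and even, and it vanishes at $0$. In the coefficient of $t^2$, the terms coming from the volume elements are multiples of the regularized potential of a plane, which is $0$. What remains is the analytic continuation of
\[
\frac z2\iint(u(x)-u(y))^2|x-y|^{z-2}dxdy=z\int|\hat u(\xi)|^2\int\frac{1-\cos\langle\xi,y\rangle}{|y|^{m+a}}\,dy\,d\xi,
\]
where $a=2-z-m$. For $0<a<2$ the inner integral equals
\[
-2^{-a}\pi^{m/2}\,\frac{\Gamma(-a/2)}{\Gamma((m+a)/2)}\,|\xi|^a .
\]
Continuing to $a=m+2$ gives \eqref{flat}.
\end{proof}

\begin{theorem}\label{local}
Let $m$ be odd, and put $\mathcal G(M)=(-1)^{(m-1)/2}E_M(-2m)$.
\begin{enumerate}
\item[(i)] $\mathcal G$ has no local maximizer. In particular, $E_M(-2m)$ has no local minimizer if $m\equiv3\pmod4$.
\item[(ii)] $\mathcal G$ vanishes on round spheres, and $\mathcal G(M)>0$ for every other $M$ sufficiently close to a round sphere.
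\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma \ref{blowup}, for small $\e$ the function $t\mapsto\mathcal G(M_{\e,t})$ has positive second derivative at $0$.

(ii) By the M\"obius invariance proved in \cite{OS2}, we may work near a great sphere $S^m\subset S^n\subset\RR^{n+1}$. The nearby submanifolds of $S^n$ have the form
\[
M_u=\bigl\{(x,u(x))/\sqrt{1+|u(x)|^2}\ :\ x\in S^m\bigr\},\qquad u\colon S^m\to\RR^{n-m}.
\]
Write $u=\sum u_\ell$ in spherical harmonics. The normal components of conformal vector fields along $S^m$ are exactly the maps $u_0+u_1$. By the implicit function theorem, we can therefore arrange that $u_0=u_1=0$ by a M\"obius transformation close to the identity.

Put $r=|x-y|$. To second order in $u$, the volume element of $M_u$ is $1+(|\nabla u|^2-m|u|^2)/2$, and the squared distance between the points over $x$ and $y$ is
\[
r^2\bigl(1-\tfrac12|u(x)|^2-\tfrac12|u(y)|^2\bigr)+|u(x)-u(y)|^2 .
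\]
By \eqref{Vk}, $V_m(-2m)=V_m(-2m-2)=0$ for odd $m$. Hence $E_{S^m}(-2m)=0$, and all second order terms that involve $u$ at only one point integrate to zero. The quadratic part of $E_{M_u}(-2m)$ is thus the value at $\zeta=-2m-2$ of $2m\iint\langle u(x),u(y)\rangle r^\zeta dxdy$. By the Funk--Hecke formula (see e.g.\ \cite{FL}), the kernel $r^\zeta$ acts on harmonics of degree $\ell$ as multiplication by
\[
2^{\zeta+m}\pi^{m/2}\,\frac{\Gamma(\frac{\zeta+m}2)\,\Gamma(\ell-\frac\zeta2)}{\Gamma(-\frac\zeta2)\,\Gamma(\ell+m+\frac\zeta2)} .
\]
Together with Lemma \ref{near} and Taylor's theorem, this gives, for some $K$,
\[
E_{M_u}(-2m)=\gamma_m\sum_{\ell\ge2}\frac{(\ell+m)!}{(\ell-2)!}\,\|u_\ell\|_{L^2}^2+O(\|u\|_{C^K}^3).
\]
For $N$ large, interpolation gives $\|u\|_{C^K}\le C\|u\|_{L^2}^{3/4}\|u\|_{C^N}^{1/4}$. So the error term is at most $C\|u\|_{C^N}\|u\|_{L^2}^2$, and it is absorbed by the sum when $\|u\|_{C^N}$ is small.
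\end{proof}

\subsection{Surfaces}
The term $\Delta\log\Delta$ in \eqref{AS} is not smooth, so Theorem \ref{nogo} does not apply to it. We shall use the formula $R_M(-4)=\frac\pi8\int_M\Delta\,dx$ from \cite{OS2}. By Lemma \ref{insert}, the residue of $b_\Sigma$ at $-4$ is then $\frac\pi8\int_\Sigma\Delta\,dx$.

\begin{theorem}\label{surfaces}
For every $s\in\RR$, the energy $\mathcal E_s$ is unbounded below on every isotopy class of closed surfaces in $\RR^3$, and it has no local minimizer.
\end{theorem}
\begin{proof}
Let $b^0_\Sigma$ be the constant term of $b_\Sigma$ at $-4$. By Lemma \ref{insert}, inserting $\e\Sigma$ changes $E_M(-4)$ by $b^0_\Sigma+\frac\pi8\log\e\int_\Sigma\Delta+O(\e^2)$. It changes $\int\Delta\log\Delta$ by $\int_\Sigma\Delta(\log\Delta-2\log\e)$. The terms in $\log\e$ cancel, so
\begin{equation}\label{dimple}
\lim_{\e\to0}\bigl(\mathcal E_s(M[\e\Sigma])-\mathcal E_s(M)\bigr)=b^0_\Sigma+\frac\pi{16}\int_\Sigma\Delta\log\Delta+s\int_\Sigma\Delta .
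\end{equation}
Take for $\Sigma$ the graph $\Sigma_t$ of $tu$, with $0\not\equiv u\in C^\infty_c(\RR^2)$. Then $b^0_{\Sigma_t}=O(t^2)$, since it is a smooth even function of $t$ which vanishes at $0$. Also $\Delta/t^2$ converges uniformly to $(u_{11}-u_{22})^2+4u_{12}^2$, whose integral is $A=\int(u_{11}+u_{22})^2>0$. So the right hand side of \eqref{dimple} equals
\[
\frac\pi8\,A\,t^2\log|t|+O(t^2),
\]
which is negative for small $t\ne0$. Fix such a $t$, and insert this bump repeatedly as in the proof of Theorem \ref{nogo}. Then $\mathcal E_s$ tends to $-\infty$.

Now let $M$ be any closed surface, and suppose first that it has a non-umbilic point. Centre the variation $M_{\e,t}$ there. Taking constant terms in Lemma \ref{blowup}, we get
\[
\frac{d^2}{dt^2}\Big|_{t=0}E_{M_{\e,t}}(-4)=\Bigl(\frac\pi4A+o(1)\Bigr)\log\e+O(1)\qquad(\e\to0).
\]
Near that point, the other two integrands in \eqref{AS} are smooth functions of the $2$-jet of the surface. The $2$-jet varies at speed $O(1/\e)$ on a set of area $O(\e^2)$, so these terms contribute $O(1)$ to the second derivative. Hence the second variation of $\mathcal E_s$ is negative for small $\e$.

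If all points are umbilic, then $M$ is a union of round spheres. Take a smooth variation $M_t$ whose trace-free second fundamental form has nonzero derivative at $t=0$. As $E_{M_t}(-4)$ is smooth in $t$, we have
\[
\mathcal E_s(M_t)=\mathcal E_s(M)+c_1t+c_2t^2\log|t|+O(t^2),\qquad c_2>0 .
\]
This is less than $\mathcal E_s(M)$ for all small $t\neq0$ with $c_1t\le0$.
\end{proof}

\section{Energies of regular domains}
Let $\Omega\subset\RR^n$ be a compact domain with smooth boundary $M$ and outer unit normal $\nu$, and put $m=n-1$. Its beta function $B_\Omega(z)$ is the continuation of $\int_{\Omega\times\Omega}|x-y|^zdxdy$, and $E_\Omega(z)$ is again the constant term at $z$. It is shown in \cite{OS2} that
\begin{equation}\label{boundary}
B_\Omega(z)=\frac{-1}{(z+2)(z+n)}\,B^\nu_M(z+2),
\end{equation}
and that $E_\Omega(-2n)$ is M\"obius invariant when $n$ is even.

\begin{theorem}\label{domains}
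\begin{enumerate}
\item[(i)] Let $n\ge4$ and $z_0\le-2n$. Then $E_\Omega(z_0)$ takes every real value on every isotopy class of domains, and the isotopies can be supported in any ball which meets the boundary.
\item[(ii)] Let $n\ge3$, and let $\mathcal F(\Omega)=E_\Omega(-2n)+\int_ML\,dx$, where the integral is a smooth local term. If $\mathcal F$ is invariant under positive homotheties on some isotopy class, then $n$ is even and $\mathcal F$ takes every real value on that class.
\end{enumerate}
\end{theorem}
\begin{proof}
Flatten the boundary so that $\Omega=\{h\le0\}$ near the origin. Inserting a bump in $M$ then gives the boundary of an isotopic domain. We apply Lemma \ref{insert} and Proposition \ref{asymptotic} in the weighted case, at the exponent $z_0+2=-m-\sigma$. The condition $z_0\le-2n$ means that $\sigma\ge m$.

(i) Here $\sigma\ge3$. By Lemma \ref{cylinder},
\[
C_0^\nu=-C_0<0,\qquad C_2^\nu=\frac{\sigma+2}{\sigma-2}\,C_0>0,
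\]
and both functions are holomorphic at $z_0+2$. The factor in \eqref{boundary} is holomorphic and negative at $z_0$. So we obtain the analogue of \eqref{growth}, with a leading coefficient which is positive for $k=0$ and negative for $k=2$.

(ii) If $n$ is odd, then $m$ is even and $C_1^\nu=\frac{1+\sigma}{1-\sigma}C_1$ has a pole at $\sigma=m$. As in Theorem \ref{residue}, the class contains a domain for which $B_\Omega$ has a pole at $-2n$. The proof of Theorem \ref{nogo} now applies, with the signs found in (i).
\end{proof}

\end{document}
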